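\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sA}{\mathscr{A}}

\begin{document}

\title[Zhou valuations compute jumping numbers]{A short proof that Zhou valuations compute jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Bao--Guan--Yuan that a Zhou valuation $\nu$ related to $|\fq_0|^2$ $\sA$-computes the jumping number $\lct^{\fq_0}(\fa^\nu_\bullet)$ of its valuation ideals. The proof splits one integral into two pieces and applies the Ohsawa--Takegoshi theorem at a point. It needs no Tian functions, no strong openness and no resolution of singularities. The same method gives their theorem on the subadditive sequence of a plurisubharmonic function. We also check that $\sA$ equals the log discrepancy for every valuation.
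\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\cO_o$ be the ring of holomorphic germs at the origin $o\in\mathbb{C}^n$. Plurisubharmonic functions are assumed not to be identically $-\infty$. Unless a domain is specified, inequalities and integrability statements are meant near $o$. For a nonzero ideal $\fq=(g_1,\dots,g_k)$ of $\cO_o$, write $|\fq|^2=\sum_j|g_j|^2$. The multiplier ideal and the jumping number of a plurisubharmonic germ $\varphi$ are
\begin{align*}
\cI(\varphi)_o&:=\{f\in\cO_o: |f|^2e^{-2\varphi}\text{ is integrable}\},\\
c_o^{\fq}(\varphi)&:=\sup\{c\ge0:|\fq|^2e^{-2c\varphi}\text{ is integrable}\}.
\end{align*}
For a nonzero ideal $\fa$, put $\lct^{\fq}(\fa):=c_o^{\fq}(\log|\fa|)$.

By a valuation we mean a non-constant map $\nu:\cO_o\setminus\{0\}\to\mathbb{R}_{\ge0}$ which vanishes on $\mathbb{C}^*$ and satisfies $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$, with $\nu(0):=+\infty$. Put $\nu(\fa):=\inf_{f\in\fa}\nu(f)$. A graded sequence $\fa_\bullet=(\fa_m)_{m\ge1}$ consists of ideals, not all zero, with $\fa_p\fa_q\subset\fa_{p+q}$. Its invariants are
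\[
\nu(\fa_\bullet):=\inf_{\fa_m\ne0}\frac{\nu(\fa_m)}{m},\qquad
\lct^{\fq}(\fa_\bullet):=\sup_{\fa_m\neq0}m\cdot\lct^{\fq}(\fa_m).
\]
Jonsson--Musta\c{t}\u{a} (\cite[Corollary 6.9]{JM12}, see also \cite[\S3.1]{JM14}) proved that
\begin{equation}\label{eq:JM}
\lct^{\fq}(\fa_\bullet)=\inf_{\nu}\frac{A(\nu)+\nu(\fq)}{\nu(\fa_\bullet)},
\end{equation}
where $A$ is the log discrepancy. A valuation attaining the infimum is said to compute $\lct^{\fq}(\fa_\bullet)$, and they conjectured that a quasimonomial valuation does so. Xu \cite{Xu20} settled the case $\fq=(1)$, and the general case is the subject of the recent preprint \cite{BGMSYZ}. That work is based on the following notion of Bao--Guan--Mi--Yuan.

\begin{Definition}[\cite{BGMY}]\label{def:zhou}
Let $\fq_0$ be a nonzero ideal of $\cO_o$. A plurisubharmonic germ $\Phi$ is a local Zhou weight related to $|\fq_0|^2$ if

$(1)$ $|z|^{2N}|\fq_0|^2e^{-2\Phi}$ is integrable for some $N$;

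$(2)$ $|\fq_0|^2e^{-2\Phi}$ is not integrable;

$(3)$ every plurisubharmonic germ $\Psi\ge\Phi+O(1)$ for which $|\fq_0|^2e^{-2\Psi}$ is not integrable satisfies $\Psi=\Phi+O(1)$.

\noindent The relative type \cite{Rash06} of a plurisubharmonic germ $u$ is
\[
\sigma(u,\Phi):=\sup\{b\ge0:u\le b\Phi+O(1)\}.
\]
A valuation of the form $\nu(f)=\sigma(\log|f|,\Phi)$ is called a Zhou valuation related to $|\fq_0|^2$.
\end{Definition}

\subsection{Main results}
Following Bao--Guan--Yuan \cite{BGY}, set
\[
\sA(\nu):=\sup_{\fq,\fa_\bullet}\big(\nu(\fa_\bullet)\,\lct^{\fq}(\fa_\bullet)-\nu(\fq)\big),
\]
where $\fq\neq0$ and $\lct^{\fq}(\fa_\bullet)<+\infty$. Replacing $A$ by $\sA$ in the notion of ``compute'' gives the notion of ``$\sA$-compute''. Let $\fa^\nu_m:=\{f\in\cO_o:\nu(f)\ge m\}$. Our purpose is to give a simple proof of the main theorem of \cite{BGY}.

\begin{Theorem}[{\cite[Theorem 1.6 and Remark 1.7]{BGY}}]\label{thm:main}
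Let $\fq_0$ be a nonzero ideal of $\cO_o$, and let $\nu$ be a Zhou valuation related to $|\fq_0|^2$. Then
\[
\nu(\fa^\nu_\bullet)=\lct^{\fq_0}(\fa^\nu_\bullet)=1\qquad\text{and}\qquad\sA(\nu)=1-\nu(\fq_0).
\]
In particular, $\nu$ $\sA$-computes $\lct^{\fq_0}(\fa^\nu_\bullet)$:
\[
\lct^{\fq_0}(\fa^\nu_\bullet)=\frac{\sA(\nu)+\nu(\fq_0)}{\nu(\fa^\nu_\bullet)}.
\]
\end{Theorem}

The method also gives the companion theorem of \cite{BGY}. For a plurisubharmonic germ $\varphi$ and $t>0$, put $\fb^\varphi_t:=\cI(t\varphi)_o$, and let
\[
\nu(\fb^\varphi_\bullet):=\lim_{t\to+\infty}\frac{\nu(\fb^\varphi_t)}{t},\qquad
\lct^{\fq}(\fb^\varphi_\bullet):=\lim_{t\to+\infty}t\cdot\lct^{\fq}(\fb^\varphi_t).
\]

\begin{Theorem}[{\cite[Theorem 1.8]{BGY}}]\label{thm:second}
Assume that $\varphi\ge N\log|z|+O(1)$ for some $N>0$, and let $\fq$ be a nonzero ideal of $\cO_o$. Then some Zhou valuation $\nu$ related to $|\fq|^2$ satisfies
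\[
\lct^{\fq}(\fb^\varphi_\bullet)=\frac{\sA(\nu)+\nu(\fq)}{\nu(\fb^\varphi_\bullet)},
\]
with the convention $1/0=+\infty$.
\end{Theorem}

It is noted in \cite{BGY} that $\sA\le A$, with equality for quasimonomial valuations. The following observation, which is independent of the two theorems, shows that ``$\sA$-compute'' and ``compute'' always agree.

\begin{Proposition}\label{prop:A}
$\sA(\nu)=A(\nu)$ for every valuation $\nu$ on $\cO_o$.
\end{Proposition}

Hence Theorem \ref{thm:main} also yields $A(\nu)=1-\nu(\fq_0)$, an identity due to Bao--Guan--Zhou \cite{BGZ}.

\subsection{Comparison with earlier proofs}
The proof of Theorem \ref{thm:main} in \cite{BGY} rests on the estimate
\begin{equation}\label{eq:BGMY}
c_o^{(f)}(\Phi)\le\nu(f)+1-\nu(\fq_0)
\end{equation}
of \cite[Theorem 1.10]{BGMY}. That estimate comes from a study of Tian functions, which relies on Guan--Zhou's strong openness theorem \cite{GZ15}. A second route is given in \cite[Theorems 1.4 and 1.6]{BGZ}. There one defines algebraic Zhou valuations, proves the identity for them within the valuation theory of \cite{JM12}, and then identifies them with the analytic ones, again using strong openness. The preprint \cite{BGMSYZ} takes the identity from \cite{BGZ} as an input.

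We instead derive a more general form of \eqref{eq:BGMY} directly from Definition \ref{def:zhou}, by splitting the integral of $|\fq_0|^2e^{-2\Phi}$ along a set $\{u\le a\Phi\}$ (Lemma \ref{l:key}). The only other ingredient is a standard inequality of Demailly (Lemma \ref{l:demailly}), whose short proof we include. The complete proof of Theorem \ref{thm:main} occupies Sections \ref{sec:prep} and \ref{sec:main}.

Testing the maximality of $\Phi$ against $\max\{\Phi,u/a\}$ is an idea from \cite{BGMY}, and a related integrability criterion is deduced from Tian functions in \cite[Proposition 2.12]{BGMSYZ}. The comparison of $\cI(m\Phi)_o$ with the valuation ideals follows \cite{BGY}. Strong openness is used below only for Theorem \ref{thm:second}, where a Zhou weight has to be constructed.

\section{Preparations}\label{sec:prep}

This section contains the two lemmas from which Theorem \ref{thm:main} follows.

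\subsection{An inequality for Zhou weights}
Fix a local Zhou weight $\Phi$ related to $|\fq_0|^2$. After subtracting a constant, we may assume $\Phi<0$. Write $\sigma(u):=\sigma(u,\Phi)$ and $\nu(f):=\sigma(\log|f|)$.

The function $\sigma$ is positively homogeneous, reverses inequalities, and turns maxima into minima. Every $f$ in a nonzero ideal $\fa=(g_1,\dots,g_k)$ satisfies $|f|\le C|\fa|$, and $\log|\fa|=\max_j\log|g_j|+O(1)$. Therefore $\nu(\fa)=\sigma(\log|\fa|)$. By condition $(2)$, $\Phi$ is not bounded below, so $\sigma(t\Phi)=t$ for $t\ge0$.

If $a>\sigma(u)$, then $\max\{\Phi,u/a\}$ dominates $\Phi$ and is not of the form $\Phi+O(1)$. Condition $(3)$ thus gives
\begin{equation}\label{eq:max}
|\fq_0|^2e^{-2\max\{\Phi,\,u/a\}}\ \text{ is integrable for every } a>\sigma(u).
\end{equation}
The case $u=\Phi$ says that $c_o^{\fq_0}(\Phi)\ge1$.

\begin{Lemma}\label{l:key}
Let $u$ and $v$ be plurisubharmonic germs such that $e^{2u-2v}$ is integrable. Then
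\[
\sigma(v)+\nu(\fq_0)\le\sigma(u)+1.
\]
\end{Lemma}

\begin{proof}
Suppose not. Then there are $a>\sigma(u)$ and $b,k\ge0$ with
\[
v\le b\Phi+O(1),\qquad \log|\fq_0|\le k\Phi+O(1),\qquad b+k\ge a+1.
\]
On $\{u\le a\Phi\}$ we have $\Phi=\max\{\Phi,u/a\}$. Almost everywhere on $\{u>a\Phi\}$, since $\Phi<0$ and $k-1\ge a-b$, we have
\[
|\fq_0|^2e^{-2\Phi}\le Ce^{2(k-1)\Phi}\le Ce^{2a\Phi-2b\Phi}\le C'e^{2u-2v}.
\]
Hence, almost everywhere near $o$,
\[
|\fq_0|^2e^{-2\Phi}\le|\fq_0|^2e^{-2\max\{\Phi,\,u/a\}}+C'e^{2u-2v}.
\]
The right side is integrable by \eqref{eq:max} and the hypothesis. This contradicts condition $(2)$.
\end{proof}

We record two special cases. Take $u=\log|\fq|$ and $v=c\log|\fa|$, and let $c$ increase to $\lct^{\fq}(\fa)$. For all nonzero ideals $\fq$ and $\fa$ we get, with $0\cdot\infty=0$,
\begin{equation}\label{eq:upper}
\nu(\fa)\,\lct^{\fq}(\fa)\le\nu(\fq)+1-\nu(\fq_0).
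\end{equation}
Taking $u=\log|f|$ and $v=t\Phi$ gives \eqref{eq:BGMY}, and in particular
\begin{equation}\label{eq:tame}
\nu(f)\ge t-1\qquad\text{for all } t>0 \text{ and } f\in\cI(t\Phi)_o.
\end{equation}

\subsection{Demailly's inequality}
We use the Ohsawa--Takegoshi theorem \cite{OT87} for extension from a point:

\emph{For a ball $B\subset\mathbb{C}^n$ there is a constant $C$ with the following property. If $\varphi$ is plurisubharmonic on $B$, $x\in B$ and $\varphi(x)>-\infty$, then some $f_x\in\cO(B)$ satisfies $f_x(x)=e^{\varphi(x)}$ and $\int_B|f_x|^2e^{-2\varphi}\le C$.}

The next lemma is the easy half of the approximation theorem in \cite{Dem92}.

\begin{Lemma}\label{l:demailly}
For every plurisubharmonic germ $\varphi$, the ideal $\fb=\cI(\varphi)_o$ is nonzero and $\varphi\le\log|\fb|+O(1)$.
\end{Lemma}

\begin{proof}
Choose a ball $B$ centered at $o$ on which $\varphi$ is plurisubharmonic and bounded above. Let $H$ be the Hilbert space of $f\in\cO(B)$ with $\|f\|^2:=\int_B|f|^2e^{-2\varphi}<+\infty$. Its elements have germs in $\fb$, and it contains the functions $f_x$, so $\fb\ne0$.

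Convergence in $H$ implies pointwise convergence. Hence, for large integers $j$, the convex symmetric sets
\[
H_j:=\{f\in H:|f|\le j|\fb|\text{ on }\{|z|<1/j\}\}
\]
are closed. They cover $H$, so by Baire's theorem one of them contains a ball about $0$. Thus $|f|\le C'\|f\|\,|\fb|$ on a neighborhood of $o$ which does not depend on $f\in H$. Evaluating this for $f=f_x$ at $x$ gives $e^{\varphi(x)}\le C'\sqrt{C}\,|\fb|(x)$ for all $x$ near $o$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Phi$ be a local Zhou weight related to $|\fq_0|^2$ which defines $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, we bound $\sA(\nu)$ from above. Let $\fq\ne0$ and $\lct^{\fq}(\fa_\bullet)<+\infty$. Whenever $\fa_m\ne0$, inequality \eqref{eq:upper} gives
\[
\nu(\fa_\bullet)\cdot m\,\lct^{\fq}(\fa_m)\le\nu(\fa_m)\,\lct^{\fq}(\fa_m)\le\nu(\fq)+1-\nu(\fq_0).
\]
Taking the supremum over $m$, and then over $\fq$ and $\fa_\bullet$, we obtain $\sA(\nu)\le1-\nu(\fq_0)$.

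Next, we show that the pair $(\fq_0,\fa^\nu_\bullet)$ attains this bound. By \eqref{eq:tame}, $\cI((m+1)\Phi)_o\subset\fa^\nu_m$. Lemma \ref{l:demailly} therefore gives
\[
(m+1)\Phi\le\log|\fa^\nu_m|+O(1).
\]
Since $\sigma((m+1)\Phi)=m+1$ and $c_o^{\fq_0}(\Phi)\ge1$, it follows that $\nu(\fa^\nu_m)\le m+1$ and $\lct^{\fq_0}(\fa^\nu_m)\ge1/(m+1)$. On the other hand, $\nu(\fa^\nu_m)\ge m$ by definition, so \eqref{eq:upper} with $\fq=\fq_0$ gives $\lct^{\fq_0}(\fa^\nu_m)\le1/m$. Altogether,
\[
1\le\frac{\nu(\fa^\nu_m)}{m}\le\frac{m+1}{m},\qquad \frac{m}{m+1}\le m\,\lct^{\fq_0}(\fa^\nu_m)\le1.
\]
Hence $\nu(\fa^\nu_\bullet)=\lct^{\fq_0}(\fa^\nu_\bullet)=1$, and the definition of $\sA$ gives $\sA(\nu)\ge1-\nu(\fq_0)$.
\end{proof}

\begin{Remark}
The proof uses neither condition $(1)$ of Definition \ref{def:zhou} nor the multiplicativity of $\nu$.
\end{Remark}

\section{Proof of Theorem \ref{thm:second}}

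Here a Zhou valuation must be produced. The two lemmas needed for this are due to Bao--Guan--Mi--Yuan \cite[Corollary 1.9 and Remark 1.3]{BGMY}, and we include proofs. The first was originally deduced from an integral formula for $\sigma$, but it also follows directly from \eqref{eq:max}.

\begin{Lemma}\label{l:valuation}
For every local Zhou weight $\Phi$ related to $|\fq_0|^2$, the function $\nu(f)=\sigma(\log|f|,\Phi)$ is a valuation.
\end{Lemma}

\begin{proof}
If $f\neq0$, then $|f|^{-2\varepsilon}$ is integrable for small $\varepsilon>0$, so Lemma \ref{l:key} with $u=0$ gives $\nu(f)\le1/\varepsilon<+\infty$. The function $\nu$ vanishes on $\mathbb{C}^*$, and by \eqref{eq:tame} it is at least $1$ on the nonzero ideal $\cI(2\Phi)_o$. The inequalities $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$ and $\nu(fg)\ge\nu(f)+\nu(g)$ are clear from the definition.

Suppose that $\nu(fg)>\nu(f)+\nu(g)$. Choose $a>\nu(f)$, $a'>\nu(g)$ and $b>a+a'$ with $\log|fg|\le b\Phi+O(1)$. By \eqref{eq:max}, $|\fq_0|^2e^{-2\Phi}$ is integrable on $\{\log|f|\le a\Phi\}$ and on $\{\log|g|\le a'\Phi\}$. Outside these two sets,
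\[
(a+a')\Phi<\log|fg|\le b\Phi+O(1),
\]
so $\Phi$ is bounded below there. Thus $|\fq_0|^2e^{-2\Phi}$ is integrable, a contradiction.
\end{proof}

For the second lemma we use Guan--Zhou's strong openness theorem \cite{GZ15} in the following form (see \cite[Theorem 1.1]{Lem17}):

\emph{If $w_1\le w_2\le\cdots$ are plurisubharmonic on a neighborhood of $o$ and $w=\lim_jw_j$ is locally bounded above, then $\cI(w)_o=\cI(w_j)_o$ for some $j$.}

\begin{Lemma}\label{l:exist}
Let $\psi\ge N\log|z|+O(1)$ be a plurisubharmonic germ, where $N>0$, and let $\fq\not\subset\cI(\psi)_o$. Then there is a local Zhou weight $\Phi\ge\psi+O(1)$ related to $|\fq|^2$.
\end{Lemma}

\begin{proof}
We may assume that $\psi$ is negative and plurisubharmonic near the closure of $B=\{|z|<R\}$. Let $\mathcal{F}$ be the set of plurisubharmonic functions $w$ on $B$ with $\psi\le w\le0$ and $\fq\not\subset\cI(w)_o$. Starting from $w_1=\psi$, choose $w_{j+1}\in\mathcal{F}$ with $w_{j+1}\ge w_j$ and
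\[
\int_Bw_{j+1}\ge\sup\Big\{\int_Bw: w\in\mathcal{F},\ w\ge w_j\Big\}-\frac1j.
\]
The upper semicontinuous regularization $\Phi$ of $\lim_jw_j$ is plurisubharmonic and equals $\lim_jw_j$ almost everywhere. By strong openness, $\Phi\in\mathcal{F}$. If $w\in\mathcal{F}$ and $w\ge\Phi$, then $\int_Bw\le\int_B\Phi+1/j$ for all $j$, so $w=\Phi$. Thus $\Phi$ is maximal in $\mathcal{F}$.

Conditions $(1)$ and $(2)$ of Definition \ref{def:zhou} clearly hold. To check $(3)$, let $\Psi\ge\Phi+O(1)$ be a plurisubharmonic germ with $\fq\not\subset\cI(\Psi)_o$, defined near $\{|z|\le r\}$ for some $0<r<R$. Put $\rho=N\log(|z|/R)$, and choose $C$ so large that $\Psi-C<0$ on $\{|z|\le r\}$ and $\Psi-C<\rho$ near $\{|z|=r\}$. Then
\[
w:=\begin{cases}\max\{\Phi,\rho,\Psi-C\}&\text{on }\{|z|<r\},\\ \max\{\Phi,\rho\}&\text{on }\{r\le|z|<R\}\end{cases}
\]
is plurisubharmonic on $B$ and $\Phi\le w\le0$. Near $o$ we have $\Psi\ge\Phi+O(1)\ge\rho+O(1)$, so $w=\Psi+O(1)$ and $w\in\mathcal{F}$. By maximality $w=\Phi$, whence $\Psi=\Phi+O(1)$.
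\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We may assume $\varphi<0$. Put $c:=c_o^{\fq}(\varphi)$, which is positive because $\varphi\ge N\log|z|+O(1)$. By Lemma \ref{l:demailly}, $t\varphi\le\log|\fb^\varphi_t|+O(1)$, so
\begin{equation}\label{eq:lowerb}
t\cdot\lct^{\fq}(\fb^\varphi_t)\ge c.
\end{equation}
For any Zhou valuation $\nu$ related to $|\fq|^2$, Theorem \ref{thm:main} and \eqref{eq:upper} give
\begin{equation}\label{eq:prod}
\frac{\nu(\fb^\varphi_t)}{t}\cdot t\,\lct^{\fq}(\fb^\varphi_t)\le1=\sA(\nu)+\nu(\fq).
\end{equation}

Assume first that $c<+\infty$. Strong openness, applied to $w_j=(c+1/j)\varphi$, shows that $\fq\not\subset\cI(c\varphi)_o$. Lemmas \ref{l:exist} and \ref{l:valuation} provide a local Zhou weight $\Phi\ge c\varphi+O(1)$ related to $|\fq|^2$ and its Zhou valuation $\nu$. Since $\fb^\varphi_t\subset\cI(\frac tc\Phi)_o$, inequality \eqref{eq:tame} gives
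\[
\frac{\nu(\fb^\varphi_t)}{t}\ge\frac1c-\frac1t.
\]
Together with \eqref{eq:lowerb} and \eqref{eq:prod}, this forces $\nu(\fb^\varphi_t)/t\to1/c$ and $t\,\lct^{\fq}(\fb^\varphi_t)\to c$ as $t\to+\infty$. The required equality follows.

If $c=+\infty$, then \eqref{eq:lowerb} and \eqref{eq:prod} give $\lct^{\fq}(\fb^\varphi_\bullet)=+\infty$ and $\nu(\fb^\varphi_\bullet)=0$ for every Zhou valuation $\nu$ related to $|\fq|^2$. Such a valuation exists by the two lemmas, applied with $\psi=M\log|z|$ for large $M$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}

We first recall the definition of $A$ from \cite[\S5]{JM12}. Let $X=\operatorname{Spec}\cO_o$. A log-smooth pair $(Y,D)$ over $X$ consists of a proper birational morphism $Y\to X$ with $Y$ regular and a reduced simple normal crossing divisor $D$ on $Y$, outside which the morphism is an isomorphism. For a valuation $\nu$,
\begin{equation}\label{eq:defA}
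A(\nu)=\sup_{(Y,D)}\nu(K_{Y/X}+D)\in(0,+\infty].
\end{equation}
The quantity $\nu(K_{Y/X}+D)$ does not decrease when $(Y,D)$ is replaced by a pair dominating it \cite[Lemma 5.3]{JM12}. By Chow's lemma and resolution of singularities, it is therefore enough to consider $Y$ projective over $X$.

\begin{proof}[Proof of Proposition \ref{prop:A}]
Formula \eqref{eq:JM} gives $\sA(\nu)\le A(\nu)$. For the converse, fix $(Y,D)$ with $Y$ projective over $X$ such that the effective divisor $G:=K_{Y/X}+D$ satisfies $\nu(G)>0$. It suffices to show that $\sA(\nu)\ge\nu(G)$.

Choose a line bundle $L$ on $Y$ such that $L$ and $L(-G)$ are globally generated, and embed $L$ in the sheaf of rational functions. Then $H^0(Y,L)$ is a finitely generated $\cO_o$-submodule of the fraction field of $\cO_o$. After multiplying the embedding by a common denominator,
\[
\fq:=H^0(Y,L)\quad\text{and}\quad\fa:=H^0(Y,L(-G))
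\]
are nonzero ideals of $\cO_o$ with $\fq\cO_Y=L$ and $\fa\cO_Y=L(-G)$. By \eqref{eq:defA}, every valuation $\mu$ satisfies
\[
\mu(\fa)=\mu(\fq)+\mu(G)\le\mu(\fq)+A(\mu).
\]
By \eqref{eq:JM}, the graded sequence $\fa_\bullet=(\fa^m)_{m\ge1}$ thus has $\lct^{\fq}(\fa_\bullet)\ge1$. This number is finite, because $\nu(\fa)>0$ shows that $\fa$ is a proper ideal. Hence
\[
\sA(\nu)\ge\nu(\fa)\,\lct^{\fq}(\fa_\bullet)-\nu(\fq)\ge\nu(\fa)-\nu(\fq)=\nu(G).\qedhere
\]
\end{proof}

\end{document}
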